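# A short proof that disks of total area π/2 pack into the unit disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete, Keldenich and Scheffer proved that any family of disks of total area at most π/2 can be packed into the unit disk. Their proof is a long case analysis completed by computer. We give a short, self-contained proof that can be checked by hand. The disks are taken in decreasing order of size. They are placed in one ring along the boundary for as long as possible, and each remaining disk is then placed as low as possible. An area count shows that there is always room for the next disk.

## 1. Introduction

Two sets *overlap* if their interiors meet. They *touch* if they meet but do not overlap. A *packing* places closed disks inside a container so that no two overlap.

**Theorem.** *Disks with radii $r_1,r_2,\dots$ can be packed into the unit disk whenever $\sum r_i^2\le \frac12$. The constant $\frac12$ is best possible.*

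**Previous results.** Moon and Moser [6] showed that the corresponding critical density for squares in a square is $1/2$. Fekete, Morr and Scheffer [4] showed that for disks in a square it is $\pi/(3+2\sqrt2)$.

The theorem above is due to Fekete, Keldenich and Scheffer [3], and to my knowledge theirs is the only previous proof. It analyses a recursive five-phase algorithm that creates and subdivides annuli. Eight types of local configuration are verified by interval arithmetic on a GPU. The ranges $r_1\le0.495$, $0.495\le r_1\le\frac12$ and $r_1>\frac12$ of the largest radius need separate arguments.

**What is new.** We prove the full theorem with a simpler algorithm and a different analysis. Instead of bounding the density in sectors of the container, we bound the area of the set of points at which the next disk cannot be centred. The key observation (Lemma 2) is that a disk of radius $s$ with two contacts adds at most $2\pi s^2$ to this area, and at most $4s^2$ if it extends the ring along the boundary. The proof uses no computer, no recursion and no case distinction on $r_1$, and it relies on no earlier packing result.

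**Borrowed ideas.** Our first phase is a version of the Boundary Packing routine of [3]. The function $g$ in Lemma 1 is essentially the reciprocal of the cone density studied there. Formula (1) is standard; see for example [1]. Placing each disk against two earlier objects is a common heuristic [2, 5]. The observation that the enlarged disks must cover all possible centres when no further disk fits is the classical argument for saturated packings.

## 2. The algorithm

We first treat finite families. Let $r_1\ge\dots\ge r_n>0$ with $\sum r_i^2\le\frac12$. Then $r_1<1$. Also $r_i+r_j\le1$ for $i\ne j$, because $(r_i+r_j)^2\le2(r_i^2+r_j^2)$.

Write $D_j$ for the placed disk of radius $r_j$ and $c_j$ for its centre. Call $D_0=\{x:|x|\ge1\}$ the *wall*. A position for $D_j$ is *free* if it overlaps none of $D_0,\dots,D_{j-1}$.

Suppose that two disks of radii $a,b$, with $a+b\le1$, touch the wall, and that the polar angles of their centres differ by $\theta\in[0,2\pi]$. By the law of cosines, the squared distance between the centres is $(a-b)^2+4(1-a)(1-b)\sin^2(\theta/2)$. Put

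$$\alpha(a,b)=\arcsin\sqrt{\frac{ab}{(1-a)(1-b)}}.\tag{1}$$

The two disks touch if $\theta=2\alpha(a,b)$, and they do not overlap if $2\alpha(a,b)\le\theta\le2\pi-2\alpha(a,b)$. The function $\alpha$ is increasing in each variable.

**Phase 1 (the ring).** Place $D_1$ touching the wall at the bottom of the container. Measure polar angles from there, and set $\varphi_1=0$. For $j=2,3,\dots$, place $D_j$ touching the wall at the angle $\varphi_j=\varphi_{j-1}+2\alpha(r_{j-1},r_j)$, so that it also touches $D_{j-1}$. Continue for as long as

$$\varphi_j+2\alpha(r_j,r_1)\le2\pi.\tag{2}$$

Let $D_1,\dots,D_m$ be the disks placed in this way. They do not overlap, since for $1\le i<j\le m$,

$$2\alpha(r_i,r_j)\le2\alpha(r_i,r_{i+1})\le\varphi_j-\varphi_i\le2\pi-2\alpha(r_1,r_j)\le2\pi-2\alpha(r_i,r_j).$$

**Phase 2.** For $j=m+1,\dots,n$, place $D_j$ in a lowest free position.

If there is a free position, then there is a lowest one, by compactness. *In that position $D_j$ touches at least two of $D_0,\dots,D_{j-1}$.* Indeed, if it touched none of them, or only a single $D_i$ with $i\ge1$, it could be moved slightly lower. If it touched only the wall, it could be rolled lower along the wall, unless it were at the very bottom. But there it would overlap $D_1$.

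We must show that a free position always exists. There is nothing to prove if $m=n$. So assume $m<n$, and put

$$p=r_1,\qquad t=r_{m+1},\qquad Q=\sum_{j=1}^m r_j^2,\qquad T=Q+t^2-\tfrac14(p-t)^2 .$$

Section 3 bounds $T$ from below, using the fact that Phase 1 stopped. Sections 4 and 5 show that a failure in Phase 2 would contradict this bound.

## 3. The ring has large area

**Lemma 1.** *We have $t<0.21$ and $T>3.09\,t(1-t)$.*

*Proof.* For $0<s\le\frac12$ let

$$g(s)=\frac1{s^2}\arcsin\frac{s}{1-s}.$$

The Taylor series of $\arcsin x$ and of $s/(1-s)$ have nonnegative coefficients. Hence on $(0,\frac12)$ the function $g$ is $1/s$ plus a power series with nonnegative coefficients. By continuity, $g$ is convex on $(0,\frac12]$. Note that $g(\frac12)=2\pi$.

Let $(a,b)$ run over the $m+1$ pairs $(r_1,r_2),\dots,(r_m,r_{m+1}),(r_{m+1},r_1)$. Since (2) fails for $j=m+1$, we have $\sum\alpha(a,b)>\pi$.

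For each pair put $s=(a+b)/2$, which lies in $[t,\frac12]$. From $ab\le s^2$ we get

$$\frac{ab}{(1-a)(1-b)}=\frac{ab}{ab+1-2s}\le\frac{s^2}{s^2+1-2s}=\Big(\frac s{1-s}\Big)^2,$$

so $\alpha(a,b)\le s^2g(s)$. Moreover $s^2=\frac12(a^2+b^2)-\frac14(a-b)^2$. Summing, and keeping the negative term only for the last pair, gives $\sum s^2\le T\le\frac12$. By the convexity of $g$,

$$\pi<\sum s^2g(s)\le T\max\{g(t),2\pi\}.$$

As $T\le\frac12$, it follows that

$$g(t)>2\pi\qquad\text{and}\qquad T>\pi/g(t).\tag{3}$$

Now $\sin0.27\ge0.27-0.27^3/6>0.266$. Since $\arcsin$ is convex on $[0,1]$ and $0.27/0.266<1.016$, we have $\arcsin x\le1.016\,x$ for $0\le x\le0.266$. As $0.21/0.79<0.266$, this gives

$$g(s)\le\frac{1.016}{s(1-s)}\qquad\text{for }0<s\le0.21.\tag{4}$$

In particular $g(0.21)<6.13<2\pi$, so $g\le2\pi$ on $[0.21,\frac12]$ by convexity. Thus (3) forces $t<0.21$. Then (3) and (4) give $T>\frac{\pi}{1.016}\,t(1-t)>3.09\,t(1-t)$. ∎

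## 4. The area blocked by one disk

Let $m<k\le n$, suppose that $D_1,\dots,D_{k-1}$ have been placed, and put $r=r_k$. A disk of radius $r$ overlaps $D_j$ exactly when its centre lies in

$$U_j=\{x:\operatorname{dist}(x,D_j)<r\}.$$

For $1\le j<k$, let $A_j$ be the area of $U_j\setminus(U_0\cup\dots\cup U_{j-1})$. This is the area newly blocked by $D_j$.

**Lemma 2.**

* (a) $A_1\le\frac\pi2(p+r)^2+2(p^2-r^2)$.
* (b) $A_j\le4r_j^2$ *for* $2\le j\le m$.
* (c) $A_j\le2\pi r_j^2$ *for* $m<j<k$.

*Proof.* Translate and rescale so that $D_j$ is the unit disk centred at the origin. Then $U_j$ becomes $B=\{x:|x|<\rho\}$, where $\rho=1+r/r_j\in(1,2]$. For a unit vector $u$ put

$$B_u=B+2u,\qquad H_u=\{x:x\cdot u>2-\rho\}.$$

We use three simple facts.

*Contacts.* Suppose that $D_i$, with $0\le i<j$, touches $D_j$ at the point $u$. As $D_i$ is either the wall or a disk at least as large as $D_j$, it contains the unit disk centred at $2u$. Hence $U_i\supseteq B_u$. If $i=0$, then $D_0$ even contains the half-plane $x\cdot u\ge1$, so $U_0\supseteq H_u$.

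*Rotation.* The areas of $B\setminus(B_u\cup B_v)$ and $B\setminus(H_u\cup B_v)$ can only grow when the angle between $u$ and $v$ is decreased. To see this, fix a circle about the origin. Each of $B_u$ and $H_u$ meets it in a possibly empty arc, centred in the direction $u$, whose length does not depend on $u$. Moving the midpoints of two arcs closer together cannot increase the length of their union. Now integrate over the radius of the circle.

*Truncation.* For $d\ge0$, the set $\{x\in B:x\cdot u\le d\}$ is covered by a half-disk and a $2\rho\times d$ rectangle. So its area is at most

$$\tfrac\pi2\rho^2+2\rho d.\tag{5}$$

**(a)** The disk $D_1$ touches the wall at some point $u$, so the newly blocked set lies in $B\setminus H_u$. Apply (5) with $d=2-\rho$ and multiply by $p^2$.

**(b)** Let $D_j$ touch the wall at $u$ and $D_{j-1}$ at $v$. In the original coordinates, $u$ and $v$ point along $c_j$ and $c_{j-1}-c_j$ respectively. Since $|c_{j-1}|=1-r_{j-1}\le1-r_j=|c_j|$, we have $c_j\cdot(c_{j-1}-c_j)\le0$. So the angle between $u$ and $v$ is at least $90^\circ$.

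By rotation, it suffices to show that $B\setminus(H_u\cup B_v)$ has area at most $4$ when $u=(0,1)$ and $v=(1,0)$. This set lies in the strip $-\rho<x_2\le2-\rho$, which has height $2$. Every horizontal line meets it in length at most $2$, because $B_v$ is $B$ shifted horizontally by $2$. So its area is at most $4$.

**(c)** The disk $D_j$ touches two of $D_0,\dots,D_{j-1}$, say at $u$ and $v$. These two sets do not overlap, so neither do the unit disks centred at $2u$ and $2v$. Hence the angle between $u$ and $v$ is at least $60^\circ$.

By rotation, it suffices to show that $N=B\setminus(B_u\cup B_v)$ has area at most $2\pi$ when $2u=(\sqrt3,1)$ and $2v=(\sqrt3,-1)$. This is clear if $\rho^2\le2$. Otherwise put $h=\sqrt{\rho^2-1}\in(1,\sqrt3\,]$ and

$$d=\sqrt3-h=\frac{4-\rho^2}{\sqrt3+h}\ge0 .$$

Let $x\in B$ with $x_1>d$. Since $|x|<2$, we have $|x_1-\sqrt3|<h$ and $\big||x_2|-1\big|\le1$. So the squared distance from $x$ to one of the points $(\sqrt3,\pm1)$ is less than $h^2+1=\rho^2$, and $x\notin N$.

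Thus $N\subseteq\{x\in B:x_1\le d\}$. Since $2\rho/(\sqrt3+h)\le4/(\sqrt3+1)<\pi/2$, the bound (5) gives

$$\operatorname{area}(N)\le\tfrac\pi2\rho^2+\tfrac\pi2(4-\rho^2)=2\pi.\qquad∎$$

## 5. Proof of the theorem

Suppose that Phase 2 places $D_{m+1},\dots,D_{k-1}$ but finds no free position for $D_k$. Its radius $r=r_k$ satisfies $r\le t<0.21$ by Lemma 1.

The sets $U_1,\dots,U_{k-1}$ then cover the complement of $U_0$, which is a disk of radius $1-r$. Therefore $\pi(1-r)^2=A_1+\dots+A_{k-1}$. Since $\sum_{m<j<k}r_j^2\le\frac12-Q-r^2$, Lemma 2 gives

$$\pi(1-r)^2\le\tfrac\pi2(p+r)^2+2(p^2-r^2)+4(Q-p^2)+2\pi\big(\tfrac12-Q-r^2\big).$$

This rearranges to

$$(2\pi-4)Q\le2\pi r-(3\pi+2)r^2+\tfrac\pi2(p+r)^2-2p^2 .$$

The right side is increasing in $r$ on $[0,\frac14]$, so we may replace $r$ by $t$. Adding $(2\pi-4)\big(t^2-\frac14(p-t)^2\big)$ to both sides and completing the square in $p$, we obtain

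$$\begin{aligned}(2\pi-4)T&\le2\pi t-(\pi+5)t^2+2(\pi-1)pt-p^2\\&=2\pi t-(4-\pi)(1+\pi)t^2-\big(p-(\pi-1)t\big)^2 .\end{aligned}$$

Drop the last square and divide by $2\pi-4$. Using $3.14<\pi<3.142$, we get

$$T\le2.76\,t-1.55\,t^2 .$$

With Lemma 1 this gives $3.09(1-t)<2.76-1.55\,t$, that is, $t>\frac{0.33}{1.54}=\frac3{14}>0.21$. This is a contradiction. So the algorithm packs every finite family with $\sum r_i^2\le\frac12$.

For an infinite family, pack the first $n$ disks for each $n$. By a diagonal argument, pass to a subsequence of these packings along which the centre of every disk converges. The conditions $|c_i|\le1-r_i$ and $|c_i-c_j|\ge r_i+r_j$ persist in the limit.

Finally, if two disks of radius $a>\frac12$ lie in the unit disk, their centres are at distance at most $2(1-a)<2a$, so they overlap. Since $2a^2$ can be arbitrarily close to $\frac12$, the constant is best possible. ∎
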